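\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}[2]{\mathcal H^{#1}(\R^{#2})}
\newcommand{\pip}[3]{\pi^{#1,#2}_{+,#3}}
\newcommand{\pim}[3]{\pi^{#1,#2}_{-,#3}}
\newcommand{\Vb}{\overline V}
\newcommand{\Hsum}{\sideset{}{^\oplus}\sum}
\newcommand{\sub}[1]{\par\medskip\noindent\underline{\textbf{#1.}}\enspace}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Branching laws for the minimal representation]
{Branching laws for the minimal representation of $O(p,q)$:
 an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kobayashi and \O rsted decomposed the minimal representation of $O(p,q)$
under $O(p',q')\times O(p'',q'')$ when one factor is compact, proved a
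Parseval--Plancherel formula in that case, and constructed discrete
summands in general. We derive these three theorems from the orthogonality
of polynomials on an interval, without the theory of discretely
decomposable restrictions and without Sobolev estimates. In the
non-compact case the argument extends their range $\lambda>1$ to
$\lambda>0$ and gives the norm of the embedding.
\end{abstract}

\maketitle

\begin{center}\textbf{Contents}\end{center}
\begin{quote}
Introduction\\
\S1. The minimal representation and spherical harmonics\\
\S2. Representations on hyperboloids\\
\S3. The branching law when one factor is compact\\
\S4. The Parseval--Plancherel formula\\
\S5. Discrete summands in the general case
\end{quote}

\section*{Introduction}

This paper concerns the restriction of the minimal unitary representation
$\varpi^{p,q}$ along the symmetric pair
\[
 (G,G')=\bigl(O(p,q),\,O(p',q')\times O(p'',q'')\bigr),
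 \qquad p=p'+p'',\quad q=q'+q''.
\]
We keep throughout the hypotheses under which $\varpi^{p,q}$ is
constructed in \cite{KO1}:
\[
 p,q\ge2,\qquad p+q\ \text{even},\qquad (p,q)\ne(2,2).
\]
Our purpose is to give short proofs of Theorems A, B and C of Kobayashi
and \O rsted \cite{KO2}.

To state them, let $X(p,r)=\{(x,y)\in\R^p\times\R^r:|x|^2-|y|^2=1\}$ and
$Y=X(p',q')\times X(q'',p'')$. The vectors of $\varpi^{p,q}$ are
homogeneous functions on the light cone, which contains $Y$. The twisted
pull-back $\widetilde{\Phi_1^*}$ of \cite{KO2} is restriction to $Y$, and
we denote it by $R$. The representations $\pi^{p,r}_{\pm,\lambda}$, their
norms, and the sets $A_+(p,r)$ of positive parameters are recalled in
\S2. We write $\HH ln$ for the spherical harmonics of degree $l$.

\begin{stmt}{Theorem A \textnormal{(branching law; see Theorem 3.1)}}
Let $p''=0$ and $q''\ge1$. Then $R$ induces a decomposition into
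irreducible unitary representations
\[
 \varpi^{p,q}|_{O(p,q')\times O(q'')}\simeq
 \Hsum_{l\ge0}\pip p{q'}{l+\frac{q''}2-1}\boxtimes\HH l{q''}.
\]
\end{stmt}

\begin{stmt}{Theorem B \textnormal{(Parseval--Plancherel formula; see
Theorem 4.1)}}
This decomposition is isometric. If $q''\ge3$ and $F_l$ denotes the
$l$-th component of $RF$, then
\[
 \|F\|_{\varpi^{p,q}}^2=\sum_{l\ge0}\Bigl(l+\frac{q''}2-1\Bigr)
 \|F_l\|^2_{L^2(X(p,q')\times S^{q''-1})}.
\]
\end{stmt}

\begin{stmt}{Theorem C \textnormal{(discrete summands; see Theorem 5.1)}}
For arbitrary $p',q',p'',q''$, the restriction $\varpi^{p,q}|_{G'}$
contains
\[
 \Hsum_{\lambda\in A_+(p',q')\cap A_+(q'',p'')}
   \pip{p'}{q'}\lambda\boxtimes\pim{p''}{q''}\lambda
 \ \oplus
 \Hsum_{\lambda\in A_+(q',p')\cap A_+(p'',q'')}
   \pim{p'}{q'}\lambda\boxtimes\pip{p''}{q''}\lambda .
\]
Each summand is embedded by the inverse twisted pull-back, extended by
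zero.
\end{stmt}

In \cite{KO2}, Theorem C is proved for $\lambda>1$. The occurrence of
$\lambda=\frac12,1$ is part of a conjecture made there in \S9.8. We also
show that the embedding multiplies $L^2$-norms by $\sqrt\lambda$
(Proposition 5.5).

The geometric setting and the intertwining operators are those of
\cite{KO2}, where Jacobi functions also appear. The proofs differ as
follows.

\begin{itemize}
\item[A.] The original proof uses the microlocal criterion for discrete
decomposability and its algebraic consequences \cite{K98}. It then
identifies the summands through the known structure of
$\pip pr\lambda$, which comes from \cite{HT,Sch} and from cohomological
induction. We read off the summands from a spanning set of $K$-finite
vectors and prove irreducibility with a raising operator and the maximum
principle. The existence, irreducibility and unitarity of
$\pip pr\lambda$ are proved along the way.

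\item[B.] The original proof quotes two integral formulas and a
transformation formula for Jacobi functions. We need the norm of a Jacobi
polynomial and one integration by parts.

\item[C.] The original proof uses a Sobolev embedding and estimates two
derivatives of the extended function near three kinds of boundary points.
We view that function as the kernel of an integral operator on $(0,1)$.
The operator and its adjoint are both triangular on polynomials, so the
kernel is diagonal in orthogonal polynomials. This gives at once the
Yamabe equation and the finiteness of the norm.
\end{itemize}

Beyond textbook material we assume only Fact 1.1, the construction of
the unitary representation $\varpi^{p,q}$ itself.

Theorems A and B are surveyed in \cite{K11,O26}. Minimal highest weight
modules, which cover $p=2$, are treated in \cite{MO}. The parallel problem
for the restriction of $\pip pq\lambda$ is solved in \cite{K21}. Frahm
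and Labriet \cite{FL} obtain the whole spectrum, including its continuous
part, when one factor is $SO(2,1)$; they use the $L^2$-model and the
Plancherel theorem for hyperboloids. Two of our devices are borrowed. The
ambient calculation in \S3.3 goes back to Dirac \cite{D}. Diagonalizing
an operator by its effect on the degree is familiar in the theory of
orthogonal polynomials (see for instance \cite{CGL}), and the case
$j_1=j_2=0$ of \S5.4 amounts to Bateman's fractional integral for Jacobi
polynomials \cite{AF}.

Sections 1 and 2 contain the definitions and two classical lemmas.
Sections 3, 4 and 5 prove Theorems A, B and C in turn. We write
$\N=\{0,1,2,\dots\}$.

\section*{\S1. The minimal representation and spherical harmonics}

\sub{1.1}
We regard $\HH kn$ both as the space of harmonic polynomials homogeneous
of degree $k$ and as a subspace of $L^2(S^{n-1})$. The sphere $S^0$
carries counting measure, and $\HH k1=0$ for $k\ge2$. We call
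\[
 k+\tfrac n2-1
\]
the \emph{index} of $\HH kn$ and of its elements.

Put $K=O(p)\times O(q)$, $d=\frac{p+q-4}2>0$, and
\[
 \Xi=\{(x,y)\in\R^p\times\R^q:|x|=|y|\neq0\},\qquad
 M=S^{p-1}\times S^{q-1}\subset\Xi .
\]
A function on $M$ will be identified with its extension to $\Xi$ that is
positively homogeneous of degree $-d$. Thus $G$ acts on such functions by
translation. Let $V^\mu=\HH mp\otimes\HH nq$, where both factors have
index $\mu$. Only positive $\mu$ occur. Let $V=\bigoplus_\mu V^\mu$, and
let $\Vb\subset L^2(M)$ be its completion for the norm
\begin{equation}
 \Bigl\|\sum_\mu F^\mu\Bigr\|^2_{\varpi^{p,q}}
 =\sum_\mu\mu\,\|F^\mu\|^2_{L^2(M)}\qquad(F^\mu\in V^\mu).\tag{1.1.1}
\end{equation}

\begin{stmt}{Fact 1.1 \textnormal{(Kostant \cite{Kos}, Binegar--Zierau
\cite{BZ}; in this form \cite[\S\S3.6, 3.9]{KO1})}}
Translation defines a unitary representation $\varpi^{p,q}$ of $G$ on
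$\Vb$. Its underlying $(\mathfrak g,K)$-module is $V$.
\end{stmt}

The Yamabe operator of $M$ acts on a product of spherical harmonics by
the difference of the squares of their indices. Hence all smooth
solutions of the Yamabe equation belong to $\Vb$.

\sub{1.2}
Write $x=(x',x'')\in\R^{p'}\times\R^{p''}$ and
$y=(y',y'')\in\R^{q'}\times\R^{q''}$. Then
\[
 Y=\{(x,y):|x'|^2-|y'|^2=|y''|^2-|x''|^2=1\}\subset\Xi .
\]
The radial projection $\Phi_1(x,y)=(x,y)/|x|$ is a diffeomorphism of $Y$
onto the open subset $\{|x'|>|y'|\}$ of $M$. The twisted pull-back is
\[
 RF=|x|^{-d}\,F\circ\Phi_1=F|_Y .
\]
For a function $f$ on $Y$, let $Tf$ be the function on $\Xi$ that is
homogeneous of degree $-d$, equals $f$ on $Y$, and vanishes where
$|x'|\le|y'|$. Both $R$ and $T$ make sense for functions defined almost
everywhere. They commute with $G'$, and $RT=\mathrm{id}$. If $p''=0$ and
$q''\ge1$, then $\Phi_1(Y)$ misses only the null set $\{y''=0\}$, so
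$T=R^{-1}$.

\sub{1.3}
For $\alpha,\beta>-1$, let $P_j^{\alpha,\beta}$ be the orthogonal
polynomial of degree $j$ for the weight $t^\alpha(1-t)^\beta$ on $(0,1)$,
normalized by $P_j^{\alpha,\beta}(0)=1$. The following separation of
variables is classical.

\begin{stmt}{Lemma 1.3}
Let $n=n'+n''$ with $n',n''\ge1$, and write $v=(v',v'')\in S^{n-1}$. Let
$\alpha$ and $\beta$ be the indices of $\HH k{n'}$ and $\HH l{n''}$.

\textnormal{1)} The map
$g\otimes e\otimes\phi\mapsto g(v')e(v'')\phi(|v'|^2)$ is an isometry
\[
 \HH k{n'}\otimes\HH l{n''}\otimes
 L^2\bigl((0,1),\tfrac12t^\alpha(1-t)^\beta dt\bigr)
 \longrightarrow L^2(S^{n-1}).
\]
The images for different $(k,l)$ are orthogonal.

\textnormal{2)} The function $g(v')e(v'')P_j^{\alpha,\beta}(|v'|^2)$ is
a spherical harmonic of degree $k+l+2j$, that is, of index
$\alpha+\beta+1+2j$. These functions span all spherical harmonics.
\end{stmt}

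\begin{proof}
In the coordinates $v=(\sqrt t\,\eta',\sqrt{1-t}\,\eta'')$ the measure is
$\frac12t^{n'/2-1}(1-t)^{n''/2-1}dt\,d\eta'd\eta''$. This gives (1).

Expand a polynomial into harmonics in $v'$ and in $v''$, and substitute
$|v''|^2=1-|v'|^2$. This shows that the polynomials of degree $\le N$ on
the sphere are spanned by the functions in (2) with $k+l+2j\le N$. By
(1), those with $k+l+2j=N$ span the orthogonal complement of the
polynomials of degree $<N$ in that space. This complement is $\HH Nn$.
\end{proof}

\section*{\S2. Representations on hyperboloids}

\sub{2.1}
Let $p\ge2$, $r\ge1$, $X=X(p,r)$ and $\rho=\frac{p+r-2}2$. We consider
parameters
\begin{equation}
 \lambda\in\Z+\tfrac{p+r}2,\qquad \lambda>-1,\qquad\lambda+\rho>0 .
 \tag{2.1.1}
\end{equation}
The last condition excludes only $(p,r,\lambda)=(2,1,-\frac12)$, which
does not occur in Theorems A--C. Put
\[
 C^\infty_\lambda(X)=\{f\in C^\infty(X):\Delta_Xf=(\rho^2-\lambda^2)f\}.
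\]
We use the definition of $\pip pr\lambda$ on the hyperboloid
\cite[\S5.4]{KO2}. It is the irreducible unitary representation of
$O(p,r)$ whose Harish-Chandra module is the subspace of
$C^\infty_\lambda(X)$ with $O(p)\times O(r)$-types
\begin{equation}
 \HH mp\boxtimes\HH kr,\qquad \mu=\kappa+\lambda+1+2j,\quad j\in\N .
 \tag{2.1.2}
\end{equation}
Here $\mu$ and $\kappa$ are the indices of the two factors. In terms of
degrees, the condition is $m-k\in\lambda-\frac p2+\frac r2+1+2\N$.
Existence will follow from \S3. Uniqueness is the content of the next
lemma.

\begin{stmt}{Lemma 2.1}
Each type $\HH mp\boxtimes\HH kr$ occurs at most once in
$C^\infty_\lambda(X)$.
\end{stmt}

\begin{proof}
Use the coordinates $(\omega\cosh\sigma,\eta\sinh\sigma)$. The volume
element is $\delta\,d\sigma\,d\omega\,d\eta$ for $\sigma>0$, with
$\delta=\cosh^{p-1}\sigma\,\sinh^{r-1}\sigma$. By Schur's lemma, a copy
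of the given type consists of the functions
$h(\omega)g(\eta)\phi(\sigma)$ and their sums, where
$\phi\in C^\infty(\R)$ is fixed and has parity $(-1)^k$. The eigenvalue
equation has the form $(\delta\phi')'=c(\sigma)\phi$ on $\sigma>0$. For
two such solutions, $\delta\cdot(\phi_1\phi_2'-\phi_1'\phi_2)$ is
therefore constant. The Wronskian is odd, so letting $\sigma\to0$ shows
that the constant is zero.
\end{proof}

We let $\pim rp\lambda$ be $\pip pr\lambda$, viewed as a representation
of $O(r,p)$. For $r=0$ and $p\ge1$, we let $\pip p0\lambda$ be the space
of spherical harmonics of index $\lambda$ on $X(p,0)=S^{p-1}$, which may
be zero. Finally,
\[
 A_+(p,r)=\begin{cases}
 \{\lambda\in\Z+\frac{p+r}2:\lambda>0\}&(p\ge2,\ r\ge1),\\
 \{\lambda>0:\pip p0\lambda\ne0\}&(p\ge1,\ r=0),\\
 \emptyset&\text{(otherwise)}.\end{cases}
\]

\sub{2.2}
Assume again $p\ge2$, $r\ge1$ and (2.1.1). For $h\in\HH mp$ and
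$g\in\HH kr$ satisfying (2.1.2), set
\begin{equation}
 f(x,y)=|x|^{2j-2\mu}\,h(x)\,g(y)\,
 P_j^{\kappa,\lambda}\bigl(|y|^2/|x|^2\bigr)\qquad(x\ne0).\tag{2.2.1}
\end{equation}
This function is homogeneous of degree $2j-2\mu+m+k=-\lambda-\rho$. Let
$W_\lambda$ be the span of the restrictions of these functions to $X$.
It contains exactly the types (2.1.2), each once. Its elements are
$O(|x|^{-\lambda-\rho})$ on $X$, so they tend to $0$ at infinity.

We shall see that $W_\lambda$ is the Harish-Chandra module of
$\pip pr\lambda$. The norm to which Theorem B refers is defined in
\cite[(8.3.2)]{KO2}. In our notation, distinct types are orthogonal and
the function (2.2.1) has
\begin{equation}
 \|f\|^2_{\pip pr\lambda}=\|h\|^2\,\|g\|^2\,
 \frac{j!\,\Gamma(\kappa+1)^2\,\Gamma(\lambda+j+1)}
      {2\,\Gamma(\kappa+j+1)\,\Gamma(\kappa+\lambda+j+1)} .\tag{2.2.2}
\end{equation}
We do not assume that this norm is invariant. For $r=0$ and $\lambda>0$
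we put $\|f\|^2_{\pip p0\lambda}=\lambda\|f\|^2_{L^2(S^{p-1})}$.

\section*{\S3. The branching law when one factor is compact}

\sub{3.1}
In \S\S3 and 4 we take $p''=0$ and $q''\ge1$, so that
$Y=X(p,q')\times S^{q''-1}$. Let $\lambda_l=l+\frac{q''}2-1$ be the index
of $\HH l{q''}$. When $q''=1$, only $l=0,1$ are considered.

\begin{stmt}{Theorem 3.1}
The $O(q'')$-isotypic components of $\Vb$ are irreducible under $G'$, and
$R$ induces an isomorphism
\[
 \varpi^{p,q}|_{O(p,q')\times O(q'')}\simeq
 \Hsum_{l\ge0}\pip p{q'}{\lambda_l}\boxtimes\HH l{q''} .
\]
\end{stmt}

For $q'=0$ this restates the definition of $V$. We therefore assume
$r:=q'\ge1$, and put $\mathfrak g_1=\mathfrak o(p,r)\otimes\mathbb C$ and
$K_1=O(p)\times O(r)$. Each $\lambda_l$ satisfies (2.1.1), because
$\lambda_l+\rho=d+l>0$.

\sub{3.2}
Apply Lemma 1.3 to $S^{q-1}$. It shows that $V$ is spanned by the
functions given on $M$ by
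\begin{equation}
 F=h(x)\,g(y')\,e(y'')\,P_j^{\kappa,\lambda}(|y'|^2)\in V^\mu,
 \qquad\mu=\kappa+\lambda+1+2j,\tag{3.2.1}
\end{equation}
where $h,g,e$ are harmonics of indices $\mu$, $\kappa$ and
$\lambda=\lambda_l$. Let $f$ be as in (2.2.1). The product
$f(x,y')e(y'')$ agrees with $F$ on $M$ and is homogeneous of degree
$-\lambda-\rho+l=-d$. Hence it equals $F$ on all of $\Xi$, and we obtain
a bijection
\begin{equation}
 R\colon V\longrightarrow\bigoplus_{l}W_{\lambda_l}\otimes\HH l{q''},
 \qquad F\longmapsto f\otimes e .\tag{3.2.2}
\end{equation}
The actions of $\mathfrak g_1$ and $K_1$ preserve $V$ and commute with
$R$ and with $O(q'')$. So each $W_{\lambda_l}$ is a
$(\mathfrak g_1,K_1)$-module, and it inherits an invariant inner product
from $V$.

\sub{3.3}
We next find the eigenvalue of the Laplacian. Write $\lambda=\lambda_l$.

\begin{stmt}{Lemma 3.3}
$W_\lambda\subset C^\infty_\lambda(X)$.
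\end{stmt}

\begin{proof}
Let $\square=\Delta_x-\Delta_y$ and $Q=|x|^2-|y|^2$ on $\R^{p+q}$. Write
(3.2.1) as $F=h(x)H(y)$ on $M$, with $H$ a homogeneous harmonic
polynomial of index $\mu$. The function
$\widetilde F=|x|^{-2\mu}h(x)H(y)$ is homogeneous of degree $-d$. It
satisfies $\square\widetilde F=0$, because $|x|^{-2\mu}h$ is the Kelvin
transform of $h$.

Both $\widetilde F$ and $fe$ equal $F$ on $\Xi$. Thus
$fe-\widetilde F=Q\psi$ on $\{x\ne0\}$, with $\psi$ smooth and
homogeneous of degree $-d-2$. By Euler's identity,
\[
 \square(fe)=\square(Q\psi)
 =Q\,\square\psi+\bigl(2(p+q)-4(d+2)\bigr)\psi=Q\,\square\psi .
\]
The right side vanishes on $Y$ and $e$ is harmonic. Hence
$(\Delta_x-\Delta_{y'})f=0$ on $X$. On functions homogeneous of degree
$\nu$, polar coordinates give
$\Delta_x-\Delta_{y'}=\Delta_X+\nu(\nu+2\rho)$ along $X$. Now take
$\nu=-\lambda-\rho$.
\end{proof}

\sub{3.4}
Irreducibility follows from the decay at infinity.

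\begin{stmt}{Lemma 3.4}
The $(\mathfrak g_1,K_1)$-module $W_\lambda$ is irreducible.
\end{stmt}

\begin{proof}
We write $y$ for $y'$. Let $\zeta=x_1+\sqrt{-1}\,x_2$. The vector fields
\[
 Z_i=\zeta\,\partial_{y_i}+y_i(\partial_{x_1}+\sqrt{-1}\,\partial_{x_2})
 \qquad(1\le i\le r)
\]
come from $\mathfrak g_1$, and they satisfy
\[
 Z_i\bigl(\zeta^m a(y)\bigr)=\zeta^{m+1}\,\partial_ia(y).
\]

Let $U\ne0$ be a submodule. It contains a whole $K_1$-type. Taking
$h=\zeta^m$ and substituting $|x|^2=1+|y|^2$ in (2.2.1), we find an
element $\zeta^ma(y)$ of $U$ with $a\ne0$ real analytic on $\R^r$. Some
derivative of $a$ is non-zero at the origin. Apply the corresponding
product of the $Z_i$ and average over $O(r)$. After changing $m$, we may
thus assume that $a$ is non-zero and $O(r)$-invariant.

Elements of $W_\lambda$ vanish at infinity. Evaluating at
$x=(\sqrt{1+|y|^2},0,\dots,0)$ shows that $a$ does too. By the maximum
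principle, $\Delta a\ne0$. Therefore
\[
 \sum_iZ_i^2(\zeta^ma)=\zeta^{m+2}\Delta a
\]
is again a non-zero element of $U$ of the same form. By induction, $U$
contains all types (2.1.2) with $k=0$ and $m$ large.

It follows that any two non-zero submodules have non-zero intersection.
But $W_\lambda=U\oplus U^\perp$, where $U^\perp$, the sum of the
remaining $K_1$-types, is a submodule. Hence $U^\perp=0$.
\end{proof}

\sub{3.5}
\emph{Proof of Theorem 3.1.}
Let $V_l=R^{-1}(W_{\lambda_l}\otimes\HH l{q''})$. By (3.2.2), the
closures $\overline{V_l}$ are the $O(q'')$-isotypic components of $\Vb$.
So they are $G'$-stable, and $\Vb$ is their Hilbert sum. The space $V_l$
is multiplicity free under $K_1\times O(q'')$, so it contains all
$K_1\times O(q'')$-finite vectors of $\overline{V_l}$. A non-zero closed
invariant subspace of $\overline{V_l}$ therefore meets $V_l$
non-trivially, and by Lemma 3.4 it contains $V_l$. Thus $\overline{V_l}$
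is irreducible. Finally, $W_{\lambda_l}$ has the types (2.1.2) and lies
in $C^\infty_{\lambda_l}(X)$ by Lemma 3.3. It is therefore the
Harish-Chandra module of $\pip pr{\lambda_l}$. \qed

\medskip\noindent\emph{Remark 3.5.}
Every parameter (2.1.1) arises in this way: take $q''=2\lambda+2$ and
$l=0$. This proves the existence of $\pip pr\lambda$. That the branching
law implies its unitarizability was observed in \cite[Remark 8.3]{KO2}.

\section*{\S4. The Parseval--Plancherel formula}

\sub{4.1}
We give $\pip p{q'}{\lambda_l}\boxtimes\HH l{q''}$ the tensor product of
the norm of \S2.2 and the norm of $L^2(S^{q''-1})$.

\begin{stmt}{Theorem 4.1}
Let $F\in\Vb$, and let $F_l$ be the $l$-th component of $RF$.

\textnormal{1)} $\|F\|^2_{\varpi^{p,q}}=\sum_l\|F_l\|^2$.

\textnormal{2)} If $\lambda_l>0$, then
$\|F_l\|^2=\lambda_l\,\|F_l\|^2_{L^2(Y)}$. This applies to every $l$ when
$q''\ge3$.
\end{stmt}

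\begin{proof}
For $q'=0$ this is (1.1.1). Let $r=q'\ge1$. Distinct
$K_1\times O(q'')$-types are orthogonal for all the norms involved, and
on each type the norms are proportional. So we first take $F$ as in
(3.2.1), with unit vectors $h,g,e$. Write $P=P_j^{\kappa,\lambda}$ and
$w=t^\kappa(1-t)^\lambda$. By (1.1.1) and Lemma 1.3,
\begin{equation}
 \|F\|^2_{\varpi^{p,q}}=\frac\mu2\int_0^1P^2w\,dt .\tag{4.1.1}
\end{equation}

1) The norm of a Jacobi polynomial \cite[(4.1.1), (4.3.3)]{Sz} is, in our
normalization,
\[
 \int_0^1P^2w\,dt=\frac1{\kappa+\lambda+1+2j}\cdot
 \frac{j!\,\Gamma(\kappa+1)^2\,\Gamma(\lambda+j+1)}
      {\Gamma(\kappa+j+1)\,\Gamma(\kappa+\lambda+j+1)} .
\]
Since $\mu=\kappa+\lambda+1+2j$, the number (4.1.1) equals (2.2.2).

2) With $t=\tanh^2\sigma=|y'|^2/|x|^2$, the volume element of $X$ is
$\frac12t^{r/2-1}(1-t)^{-\rho-1}dt\,d\omega\,d\eta$, and
$|f|^2=(1-t)^{\lambda+\rho}t^kP(t)^2|h(\omega)g(\eta)|^2$. Hence
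\begin{equation}
 \|f\|^2_{L^2(X)}=\frac12\int_0^1\frac{P^2w}{1-t}\,dt .\tag{4.1.2}
\end{equation}
For $\lambda>0$ the function $twP^2$ vanishes at $0$ and at $1$, so
\[
 0=\int_0^1(twP^2)'\,dt
  =\int_0^1\Bigl((\kappa+\lambda+1)P^2+2tP'P
     -\frac{\lambda P^2}{1-t}\Bigr)w\,dt .
\]
The polynomial $tP'-jP$ has degree less than $j$, so it is orthogonal to
$P$. We may therefore replace $tP'$ by $jP$. This gives
$\|F\|^2_{\varpi^{p,q}}=\lambda\|f\|^2_{L^2(X)}$.

Both identities pass to the completion. In (2), the continuous extension
of $R\colon V_l\to L^2(Y)$ is still restriction, because a sequence that
converges in $\Vb$ has a subsequence converging almost everywhere.
\end{proof}

\sub{4.2}
Combining Theorem 4.1 with Remark 3.5, we recover the discrete series of
the hyperboloid (see \cite{F}) in the form needed below.

\begin{stmt}{Corollary 4.2}
Let $p\ge2$, $r\ge1$ and $\lambda\in A_+(p,r)$. The closure of
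$W_\lambda$ in $L^2(X(p,r))$ is invariant under translations and realizes
the irreducible representation $\pip pr\lambda$.
\end{stmt}

\section*{\S5. Discrete summands in the general case}

\sub{5.1}
Now let $p',q',p'',q''$ be arbitrary. For
$\lambda\in A_+(p',q')\cap A_+(q'',p'')$, Corollary 4.2 realizes
$\pip{p'}{q'}\lambda\boxtimes\pim{p''}{q''}\lambda$ on an irreducible
closed subspace $\mathcal E_\lambda$ of $L^2(Y)$.

\begin{stmt}{Theorem 5.1}
The operator $T$ maps $\mathcal E_\lambda$ into $\Vb$, and on
$\mathcal E_\lambda$ it is a positive multiple of a $G'$-equivariant
isometry.
\end{stmt}

This gives the first family in Theorem C. Exchanging $(p',q')$ with
$(p'',q'')$ gives the second. The summands are pairwise inequivalent,
hence orthogonal. Indeed, within one family the Casimir operator of
$O(p',q')$ determines $\lambda$. The two families are distinguished by
their $O(p')\times O(q')$-types: by (2.1.2), the index for $O(p')$ is the
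larger one in the first family and the smaller one in the second. Thus
Theorem 5.1 implies Theorem C.

If $p''=0$, Theorem 5.1 is contained in Theorems 3.1 and 4.1. The same
holds for $q'=0$ after exchanging $x$ and $y$. By the definition of
$A_+$, we may assume from now on that
\[
 q',p''\ge1,\qquad p',q''\ge2 .
\]

\sub{5.2}
It is enough to embed a single vector.

\begin{stmt}{Lemma 5.2}
There is a non-zero $f\in\mathcal E_\lambda$ with $Tf\in\Vb$.
\end{stmt}

Let us first deduce Theorem 5.1. Give
$\mathcal D=\{f\in\mathcal E_\lambda:Tf\in\Vb\}$ the squared norm
$\|f\|^2_{L^2(Y)}+\|Tf\|^2_{\varpi^{p,q}}$. It is complete, since
convergence in either norm implies convergence almost everywhere along a
subsequence. The group $G'$ acts on $\mathcal D$ by unitary operators.
The inclusion $\iota\colon\mathcal D\to\mathcal E_\lambda$ is a bounded
injective intertwining operator, and it is non-zero by Lemma 5.2. By
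Schur's lemma, $\iota\iota^*$ is a scalar $c>0$. Hence $\iota$ is
bijective and $\iota^*\iota=c$. This means that
$\mathcal D=\mathcal E_\lambda$ and
$\|Tf\|^2_{\varpi^{p,q}}=(c^{-1}-1)\|f\|^2_{L^2(Y)}$. The constant is
positive because $T$ is injective.

\sub{5.3}
We turn to the proof of Lemma 5.2. Take $f=f_1(x',y')\,f_2(y'',x'')$,
where $f_i$ is a function (2.2.1) built from unit vectors $h_i,g_i$, with
\[
 \mu_i=\kappa_i+\lambda+1+2j_i,\qquad P_i=P_{j_i}^{\kappa_i,\lambda}
 \qquad(i=1,2).
\]
We choose $g_1$ and $g_2$ of degree one, so that $\kappa_1,\kappa_2>0$.
Harmonics $h_i$ of index $\mu_i$ exist as soon as $j_i$ is large enough.

The product $f_1f_2$ is homogeneous of degree $-2\lambda-d$. Therefore
$Tf=(|x'|^2-|y'|^2)^\lambda f_1f_2$ where $|x'|>|y'|$. On $M$ put
$s=|x'|^2$ and $t=|y''|^2$. Then
\begin{equation}
 Tf=h_1(x')g_2(x'')\cdot h_2(y'')g_1(y')\cdot\Psi(s,t),\tag{5.3.1}
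\end{equation}
where $\Psi=0$ for $s+t\le1$, and otherwise
\[
 \Psi(s,t)=(s+t-1)^\lambda\,s^{j_1-\mu_1}\,t^{j_2-\mu_2}\,
 P_1\Bigl(\frac{1-t}s\Bigr)P_2\Bigl(\frac{1-s}t\Bigr).
\]
The weights that Lemma 1.3 attaches to the two spheres in (5.3.1) are
\[
 w_1(s)=s^{\mu_1}(1-s)^{\kappa_2},\qquad
 w_2(t)=t^{\mu_2}(1-t)^{\kappa_1}.
\]
On the triangle $s+t>1$ in $(0,1)^2$, the arguments of $P_1$ and $P_2$
lie in $(0,1)$, and $s+t-1\le st$. Hence
\[
 \Psi^2w_1w_2\le C\,\frac{(s+t-1)^{2\lambda}}{(st)^{\lambda+1}}
 \Bigl(\frac{1-t}s\Bigr)^{\kappa_1}\Bigl(\frac{1-s}t\Bigr)^{\kappa_2}
 \le C\,(st)^{\lambda-1}.
\]
This is integrable, so $\Psi$ is the kernel of a Hilbert--Schmidt
operator
\[
 J\colon L^2(w_2)\to L^2(w_1),\qquad
 (J\phi)(s)=\int_0^1\Psi(s,t)\phi(t)w_2(t)\,dt .
\]

\sub{5.4}
Let $u_N$ $(N\ge j_1)$ be the monic orthogonal polynomial of degree
$N-j_1$ for $w_1$. Let $v_N$ $(N\ge j_2)$ be the one of degree $N-j_2$
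for $w_2$. By Lemma 1.3, the functions $h_1g_2\,u_N(s)$ on $S^{p-1}$ and
$h_2g_1\,v_N(t)$ on $S^{q-1}$ are spherical harmonics of the same index
\[
 \nu_N=\kappa_1+\kappa_2+\lambda+2+2N .
\]
So we must show that $J$ is diagonal in these bases and that its entries
decay fast enough.

Substitute $t=1-s\tau$ in the integral defining $Jv_N$. Since
$\lambda+\kappa_1+1+j_1-\mu_1=-j_1$, we obtain
\[
 (Jv_N)(s)=s^{-j_1}\int_0^1
 \Bigl[t^{j_2}P_2\Bigl(\frac{1-s}t\Bigr)v_N(t)\Bigr]_{t=1-s\tau}
 P_1(\tau)\,\tau^{\kappa_1}(1-\tau)^\lambda\,d\tau .
\]
The bracket is a linear combination of monomials $s^a(s\tau)^b$ with
$a+b\le N$. Its terms with $a+b=N$ add up to $(-s\tau)^NP_2(1/\tau)$. The
monomials with $b<j_1$ contribute nothing, by the orthogonality of $P_1$.
Hence $Jv_N$ is a polynomial of degree at most $N-j_1$, and it is zero if
$N<j_1$. Its coefficient of $s^{N-j_1}$ is
\begin{equation}
 a_N=(-1)^N\int_0^1P_1(\tau)P_2(1/\tau)\,
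 \tau^{\kappa_1+N}(1-\tau)^\lambda\,d\tau .\tag{5.4.1}
\end{equation}
As $\tau^{j_2}P_2(1/\tau)$ is bounded, $|a_N|$ is at most a constant
times the Beta integral $B(\kappa_1+N-j_2+1,\lambda+1)$. Thus
$a_N=O(N^{-\lambda-1})$.

Exchanging $s$ with $t$ and the subscript $1$ with $2$ leaves $\Psi$
unchanged. So $J^*u_N$ is a polynomial of degree at most $N-j_2$. Its
coefficient $b_N$ of $t^{N-j_2}$ is given by (5.4.1) with the subscripts
exchanged, and $b_N=O(N^{-\lambda-1})$.

Now consider the identity $(Jv_N,u_L)=(v_N,J^*u_L)$. Its left side
vanishes for $L>N$ and its right side for $L<N$. For $L=N$ the common
value is $a_N\|u_N\|^2=b_N\|v_N\|^2$. Since orthogonal polynomials are
complete,
\[
 \Psi(s,t)=\sum_{N\ge\max(j_1,j_2)}c_N\,
 \frac{u_N(s)\,v_N(t)}{\|u_N\|\,\|v_N\|},\qquad c_N^2=a_Nb_N ,
\]
in $L^2(w_1\otimes w_2)$, with $c_N$ real. Insert this into (5.3.1). The
$N$-th term belongs to $V^{\nu_N}$, so Lemma 1.3 and (1.1.1) give
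\begin{equation}
 \|Tf\|^2_{\varpi^{p,q}}=\frac14\sum_{N\ge\max(j_1,j_2)}\nu_N\,a_Nb_N .
 \tag{5.4.2}
\end{equation}
The terms are $O(N^{-2\lambda-1})$ and $\lambda>0$. Hence the series
converges and $Tf\in\Vb$. This proves Lemma 5.2, and with it Theorem 5.1
and Theorem C. \qed

\sub{5.5}
The following supplement is not needed for Theorems A--C. It extends
Theorem 4.1\,(2) to the non-compact case.

\begin{stmt}{Proposition 5.5}
$\|Tf\|^2_{\varpi^{p,q}}=\lambda\,\|f\|^2_{L^2(Y)}$ for all
$f\in\mathcal E_\lambda$.
\end{stmt}

\begin{proof}
By Theorem 5.1, the ratio of the two norms can be computed on any vector
$f$ of \S5.3. By (4.1.2) and (5.4.2), it is then a function of
$\lambda,\kappa_1,\kappa_2,j_1,j_2$ alone. If $p'\ge4$, these five
numbers are unchanged when we lower $p'$ by two and raise $\deg h_1$ by
one. The same applies to $q''$ and $h_2$. So we may assume
$p',q''\in\{2,3\}$. Then harmonics $h_i$ of index $\kappa_i+\lambda+1$
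exist, and we may take $j_1=j_2=0$.

Put $\alpha=\kappa_1+N+1$, $\beta=\kappa_2+N+1$ and
$S_N=B(\alpha,\lambda)B(\beta,\lambda)$. Then
$\nu_N=\alpha+\beta+\lambda$ and
$a_Nb_N=B(\alpha,\lambda+1)B(\beta,\lambda+1)$, so
\[
 \nu_Na_Nb_N
 =\frac{\lambda^2(\alpha+\beta+\lambda)}{(\alpha+\lambda)(\beta+\lambda)}
  \,S_N=\lambda\,(S_N-S_{N+1}).
\]
As $S_N\to0$, the right side of (5.4.2) equals $\frac\lambda4S_0$. By
(4.1.2), $\|f\|^2_{L^2(Y)}=\frac14S_0$.
\end{proof}

\sub{5.6}
We close with a remark on scope. Theorem C shows that every positive
parameter in the conjecture of \cite[\S9.8]{KO2} occurs. When both
factors of $G'$ are non-compact, we make no claim that these summands
exhaust the discrete spectrum, and we do not treat the continuous
spectrum.

\end{document}
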